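\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\B{\mathbb{B}}
\def\ddb{i\partial\bar\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\av}{av}

\title{Negatively curved complete intersections of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mohsen constructed complete intersections with negative holomorphic bisectional curvature, using equations of sufficiently large degree. We remove the condition on the degree. There is an absolute constant $C$ such that, for every $k\geq2$, every projective manifold of dimension $n\geq Cd$ contains a $d$-dimensional complete intersection of hypersurfaces of degree $k$ which carries a K\"ahler metric of negative bisectional curvature. In larger codimension, the degrees may be any integers $\geq2$ and the metric may be taken to be a Fubini--Study metric.
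\end{abstract}

This article is about the degree of the equations needed to cut out a negatively curved submanifold.

Let $X$ be a complex projective manifold of dimension $n$ and let $L\to X$ be an ample line bundle. A complete intersection of multidegree $(k_1,\dots,k_{n-d})$ is the common zero set $Y$ of sections of $L^{k_1},\dots,L^{k_{n-d}}$ which meet transversally. Thus $Y$ is smooth of dimension $d\geq1$. If every $k_i$ equals $k$, we say that $Y$ is defined in degree $k$.

Mohsen \cite[Theorem 1]{Mo22} proved the following. Given a Hermitian metric on $X$, if $n\geq4d-1$ and $k$ is sufficiently large, then some complete intersection defined in degree $k$ has negative holomorphic bisectional curvature. He obtained similar results for the holomorphic sectional, Ricci and scalar curvatures. His proof uses the asymptotic theory of Donaldson and Auroux \cite{Do96,Au97}, and it gives no value for $k$. Our main result is that every $k\geq2$ is possible, under a condition on the dimensions which is still linear.

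\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $X$ be a complex projective manifold of dimension $n\geq Cd$ and let $L\to X$ be very ample.

Then, for every $k\geq2$, there exist a complete intersection $Y\subset X$ of dimension $d$ defined in degree $k$ and a K\"ahler metric $\mu\in2\pi c_1(L)$ on $X$ such that the metric induced on $Y$ has holomorphic bisectional curvature $\leq-k$.
\end{thm}

The holomorphic sectional, Ricci and scalar curvatures of $Y$ are then negative too. Taking $X=\PP^n$ and $d\geq2$, we obtain simply connected compact K\"ahler manifolds of negative bisectional curvature which are intersections of $O(d)$ quadrics.

\medskip

Remark. For $X=\PP^n$, the theorem is optimal up to absolute constants. The value $k=1$ gives linear spaces. Negative bisectional curvature makes the cotangent bundle ample, which requires $n\geq2d$ \cite{Sc92}. Finally, if the curvature is $\leq-A$, then integrating the scalar curvature and using adjunction gives $A\leq(n-d)k/d$.

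\medskip

In Theorem \ref{main} the metric is built together with $Y$, whereas Mohsen prescribes it. Our second result concerns the usual metric of projective space. A \emph{Fubini--Study metric} on $X$ means the metric given by some Hermitian inner product on $H^0(X,L)$.

\begin{thm}\label{FS}
There is an absolute constant $C$ with the following property. Let $X$ be a complex projective manifold of dimension $n$ and let $L\to X$ be very ample. In each of the cases below, there is a complete intersection $Y\subset X$ of multidegree $(k_1,\dots,k_{n-d})$ which has negative holomorphic bisectional curvature for a Fubini--Study metric.
\begin{enumerate}[label=(\alph*)]
\item $(X,L)=(\PP^n,\mathcal O(1))$, $n\geq4d-1$, and all the $k_i$ are equal to an integer $k\geq n^{Cn/(n-4d+2)}$.
\item $n\geq32d$, and at least $29d$ of the $k_i$ are $\geq(2d)^C$.
\item $n\geq(2d)^{Cd}$, and all the $k_i$ are $\geq2$.
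\end{enumerate}
For $(\PP^n,\mathcal O(1))$, the metric can be taken to be the standard one.
\end{thm}

Part (a) makes Mohsen's theorem on the bisectional curvature effective in $\PP^n$, over his whole range of dimensions. The two theorems together give the following.

\begin{cor}\label{multi}
There is an absolute constant $C$ such that, if $L$ is very ample and $n\geq(2d)^C$, then every multidegree with all $k_i\geq2$ is realized by a complete intersection in $X$ which carries a K\"ahler metric of negative bisectional curvature.
\end{cor}

We do not know whether a linear bound on $n$ suffices in Theorem \ref{FS}(c) or in Corollary \ref{multi}. The constant which our proof gives in Theorem \ref{main} is very large.

\medskip

We know of no earlier explicit degree bound in Mohsen's theorem. The work of Ancona and Gayet \cite{AG24} on the curvature of random complete intersections is also asymptotic in the degree. More is known about ampleness of the cotangent bundle of a general complete intersection in $\PP^n$. It holds for $n\geq2d$ and large degrees, by Brotbek--Darondeau \cite{BD18} and Xie \cite{Xi18}. Coskun and Riedl \cite{CR20} proved it for $k_i\geq3$ when $n\geq48d^2-101d+53$, and suggested that $k_i\geq2$ should suffice in large codimension. Corollary \ref{multi} is a metric form of their suggestion. Metric statements do not follow formally from ampleness, because Griffiths' conjecture fails \cite{DX26a,Op26}.

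The manifolds of Theorem \ref{main} come from perturbed Fermat covers. The cotangent bundles of varieties of Fermat type are studied in \cite{BD18,DR20,Xi18}. On an unperturbed cover, positivity fails in the directions normal to the ramification divisors (see \cite{DR20}). We remove these directions, with estimates, by feeding the roots back into the equations through a matrix which is injective on sparse vectors, as in compressed sensing \cite{CT05}. We also use that negativity of the curvature is a linear condition on the metric, a fact exploited in \cite{DX26b}. The proof of Theorem \ref{FS} borrows Donaldson's localization at scale $1/\sqrt k$ and Xie's device of reducible equations (the ``product coup'').

\medskip

Section \ref{tools} contains a curvature estimate and the statements of two probabilistic results. Theorem \ref{main} is proved in Section \ref{pmain}. Theorem \ref{FS} and Corollary \ref{multi} are proved in Section \ref{pFS}. The probabilistic results are proved in Section \ref{proba}. Throughout, $C$ and $c$ denote positive absolute constants which may change from line to line.

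\section{Curvature and transversality estimates}\label{tools}

\subsection{Changing the potential}

For a K\"ahler form $\omega=\ddb\psi$ and vectors of type $(1,0)$, we write $|u|^2=\sum\psi_{j\bar l}u_j\bar u_l$ and $B_\omega(u,v)=R(u,\bar u,v,\bar v)$. The bisectional curvature is $B_\omega(u,v)/|u|^2|v|^2$. For a submanifold of $\PP^n$ and unit vectors $u,v$, the Gauss equation reads
\begin{equation}\label{gauss}
B(u,v)=1+|\langle u,v\rangle|^2-|\mathrm{II}(u,v)|^2 .
\end{equation}

We use two complex variables $t_1,t_2$. The sign $\equiv$ means equality of Taylor series modulo $t_1^2$, $t_2^2$ and their conjugates, and $[\varphi]$ is the coefficient of $|t_1t_2|^2$ in $\varphi$. Let $f$ be a holomorphic germ from $(\C^2,0)$ to the manifold. In normal coordinates at $f(0)$, write $f\equiv t_1u+t_2v+t_1t_2w$. The normalized potential satisfies
\begin{equation}\label{normal}
\psi\circ f\equiv|t_1u+t_2v+t_1t_2w|^2-B_\omega(u,v)|t_1t_2|^2 .
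\end{equation}
The number $[\psi\circ f]$ does not depend on the choice of potential. Hence
\begin{equation}\label{minB}
-B_\omega(u,v)=\min_f\,[\psi\circ f],
\end{equation}
where $f$ runs over the germs with first derivatives $u$ and $v$.

We denote by $\av$ the average over an index $1\leq i\leq N$.

\begin{lem}\label{metric}
Let $(Y,\omega_0)$ be a K\"ahler manifold with bisectional curvature $\leq2$. Let $y_1,\dots,y_N$ be holomorphic sections of a Hermitian line bundle with curvature form $\nu\omega_0$, where $0<\nu\leq1$, and put $r_i=|y_i|^2$. Let $g>0$ be a smooth function on $[0,\infty)$ with $0\leq rg'\leq2g$. Define $\kappa$ by
$$\kappa(|y|^2)=g(|y|^2)\,\partial_y\partial_{\bar y}\log g(|y|^2)\qquad(y\in\C),$$
and set
$$E(u)=\av g(r_i)|\nabla_uy_i|^2,\qquad K(u,v)=\av\kappa(r_i)|\nabla_uy_i|^2|\nabla_vy_i|^2 .$$
Let $\delta>0$ be such that $\delta\av r_ig(r_i)\leq\frac12$ everywhere. Then there is a K\"ahler form $\omega=\omega_0+\ddb\varphi$ such that, for all $\omega_0$-unit vectors $u,v$ at the same point,
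$$|u|_\omega^2\leq1+\delta E(u),\qquad B_\omega(u,v)\leq2+\delta\big(8E(u)+8E(v)-K(u,v)\big).$$
\end{lem}

\begin{proof}
Put $G(r)=\int_0^rg$ and choose a smooth $F$ with $rF'=G$. Since $g$ is nondecreasing, $0\leq G\leq rg$. Take $\varphi=\delta\av F(r_i)$. Then
$$|u|_\omega^2=1-\delta\nu\av G(r_i)+\delta E(u).$$
So $\omega$ is K\"ahler and the first inequality holds.

Take $f,w,\psi$ as in \eqref{normal}, for the metric $\omega_0$, and put $B_0=B_{\omega_0}(u,v)$. Fix $i$. In a suitable frame, $r_i=|y|^2e^{-\nu\psi}$ with $y$ holomorphic. We pull everything back by $f$. The first derivatives of $y$ at $0$ are $y_u=\nabla_uy_i$ and $y_v=\nabla_vy_i$. Taylor's formula gives
$$F(r_i)\equiv F(|y|^2)-\nu\,\psi\,G(|y|^2)+\tfrac12\nu^2\psi^2|y|^2g(|y|^2).$$
The last term contributes a nonnegative amount to $[F(r_i)]$, because $\psi^2\equiv2(1+|\langle u,v\rangle|^2)|t_1t_2|^2$. The first term contributes
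$$g\,\big|\partial_{t_1}\partial_{t_2}y+(\partial_y\log g)\,y_uy_v\big|^2+\kappa|y_uy_v|^2\ \geq\ \kappa|y_uy_v|^2 .$$
For the middle term, put $\xi=y_uv+y_vu$. Then
\begin{align*}
[\psi\,G(|y|^2)]&=G\,(|w|^2-B_0)+2\,\mathrm{Re}\big(g\bar y\langle\xi,w\rangle\big)+(g+r_ig')|\xi|^2\\
&\leq-GB_0+2r_ig|w|^2+8g\,(|y_u|^2+|y_v|^2).
\end{align*}
Averaging over $i$, we obtain
\begin{align*}
[\psi+\varphi]\geq{}&\big(1-2\delta\nu\av r_ig(r_i)\big)|w|^2-\big(1-\delta\nu\av G(r_i)\big)B_0\\
&+\delta\big(K(u,v)-8E(u)-8E(v)\big).
\end{align*}
The first line of the right-hand side is $\geq-2$. Now apply \eqref{minB} to $\omega$.
\end{proof}

\subsection{Well-distributed bilinear maps}

For $y\in\C^N$ we put $\|y\|^2=\av|y_i|^2$, while $|\cdot|$ is the usual Hermitian norm. For $S\subset\{1,\dots,N\}$, the vector $1_Sy$ is obtained by setting the coordinates outside $S$ equal to zero. We identify bilinear maps with linear maps on the tensor product.

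\begin{prop}\label{random}
Let $T$ be an integer larger than a suitable absolute constant. Let $m\geq1$, $D=T^{10}m$ and $N=T^{16}m$. There is a linear map $\Lambda:\C^N\to\C^D$ such that
\begin{equation}\label{RIP}
|\Lambda y|\leq T^4\|y\|\ \text{ for all }y,\qquad|\Lambda y|\geq\tfrac12\|y\|\ \text{ if }\#\{i:y_i\neq0\}\leq NT^{-7}.
\end{equation}
Moreover, there is a set of positive measure of bilinear maps $q:\C^{2m}\times\C^{2m+D}\to\C^N$ which satisfy the following conditions for all unit vectors $\sigma,z$.
\begin{enumerate}[label=(\roman*)]
\item $\|q(\sigma,z)\|\leq3$, and $\|1_Sq(\sigma,z)\|^2\leq T^{-1/4}$ whenever $\#S\leq5NT^{-1/2}$.
\item At most $5NT^{-1/2}$ indices satisfy $|q_i(\sigma,z)|\leq T^{-1/4}$.
\item If $z\in\C^{2m}\times\{0\}$, at most $\frac12NT^{-7}$ indices satisfy $|q_i(\sigma,z)|\leq4T^{-4}$.
\item Let $\xi_1,\xi_2$ be unit tensors of the form $\sigma'\otimes z+\sigma\otimes z'$ with $\sigma'\perp\sigma$ and $z'\perp z$. Then at least $cNT^{-2}$ indices satisfy
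$$\tfrac1{2T}\leq|q_i(\sigma,z)|\leq\tfrac1T,\qquad|q_i(\xi_1)|\geq\tfrac14,\qquad|q_i(\xi_2)|\geq\tfrac14 .$$
\end{enumerate}
\end{prop}

\subsection{Effective avoidance}

\begin{defn}
A system $F$ of homogeneous polynomials on $\C^{M+1}$ is \emph{curved} if the equation
$$F(x+t_1u+t_2v+t_1t_2w)\equiv0$$
has no solution with $|x|=|u|=|v|=1$, $u\perp x$, $v\perp x$ and $|w|\leq2$.
\end{defn}

By compactness, this is an open condition on $F$. It is preserved when polynomials are added to the system. If $F$ defines a submanifold of $\PP^M$ and $u,v$ are tangent to it at $[x]$, then $w=\mathrm{II}(u,v)$ solves the equation. By \eqref{gauss}, a submanifold defined by a curved system has negative bisectional curvature.

\begin{prop}\label{avoid}
There is an absolute constant $C_0$ with the following property. Let $\ell<M$ be such that $\gamma=4\ell-3M+2\geq1$, and let $k\geq M^{C_0M/\gamma}$. Given at most $2M$ degrees in $\{k,k+1\}$, there are homogeneous polynomials of these degrees on $\C^{M+1}$, any $\ell$ of which form a curved system.
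\end{prop}

\section{Proof of Theorem \ref{main}}\label{pmain}

The integer $T$ will be fixed at the end of the proof. The constants $C$ and $c$ do not depend on $T$, $d$ or $k$. Put
$$m=2d+1,\qquad a=\lceil k/2\rceil,\qquad b=\lfloor k/2\rfloor,\qquad\nu=b/k\in[\tfrac13,\tfrac12],$$
and take $D,N,\Lambda,q$ from Proposition \ref{random}. We assume that $n\geq n_1=2m+N-1$. Note that $n_1\leq9T^{16}d$.

\subsection{The equations}

By Kashin's theorem \cite{Ka77}, there is a subspace $W\subset\C^{2m}$ of dimension $m$ on which
\begin{equation}\label{kashin}
\sum_j|w_j|\geq c\sqrt{2m}\,|w| .
\end{equation}
(The complex statement follows from the real one by complexification.) After decreasing $c$, we may take $W$ to be general.

We use homogeneous coordinates $(\tau,x)\in\C^{2m}\times\C^N$ on $\PP^{n_1}$. Powers of vectors are taken coordinate by coordinate. Put
$$\sigma=\frac{\tau^a}{\sqrt{2m}},\qquad\zeta=\frac{\tau^b}{\sqrt{2m}},\qquad y=x^b,\qquad z=(\zeta,\,T^{-12}\Lambda y)\in\C^{2m+D}.$$
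Let $Z\subset\PP^{n_1}$ be defined by the following $m+N$ equations of degree $k$:
\begin{equation}\label{eqs}
\tau^k\in W,\qquad x^k=q(\sigma,z).
\end{equation}
If $\tau=0$, these equations force $x=0$. Thus $\sigma$ and $z$ never vanish on $Z$. By Bertini's theorem, the first $m$ equations are transverse where $\tau\neq0$. The map $q\mapsto q(\sigma,z)$ is surjective there. By Sard's theorem, we can therefore choose $q$ so that $Z$ is a smooth complete intersection, of dimension $2d$.

Cut $X$ by $n-n_1$ general sections of $L^k$, and map the resulting manifold finitely onto $\PP^{n_1}$ by sections of $L$. Compose this map with a general automorphism. By Kleiman's transversality theorem, the preimage $Z'$ of $Z$ is smooth. It is a complete intersection of dimension $2d$ in $X$, defined in degree $k$.

The map
$$\Phi=([\sigma],[z]):Z'\to\PP^{2m-1}\times\PP^{2m+D-1}$$
is finite, since $\Phi^*\mathcal O(1,1)=L^k$. So its restriction to any subvariety is generically an immersion, and the locus where $d\Phi$ has rank $j$ has dimension $\leq j$. Hence the tangent lines killed by $d\Phi$ form a set of dimension $\leq2d-1$ in $\PP(TZ')$. Vanishing to first order along a given tangent line imposes two conditions on a section of $L^k$. It follows that $d$ general sections of $L^k$ cut out a smooth $Y\subset Z'$ on which $\Phi$ is an immersion.

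This $Y$ is our complete intersection. The form
$$\omega_0=\ddb\big(\log|\sigma|^2+\log|z|^2\big)\in2\pi k\,c_1(L|_Y)$$
is K\"ahler. It is induced by an immersion in a product of projective spaces, so its bisectional curvature is $\leq2$. Give $L$ the metric $(|\sigma||z|)^{-2/k}$. Then the $y_i$ are sections of $L^b$, whose curvature form is $\nu\omega_0$. We also use the sections $s_i=x_i^k$ of $L^k$. Where $s_i\neq0$, the pointwise norms satisfy
\begin{equation}\label{ys}
r_i=|s_i|^{2\nu},\qquad|\nabla_uy_i|=\nu|s_i|^{\nu-1}|\nabla_us_i| .
\end{equation}

\subsection{First-order estimates}

Fix a point of $Y$ and an $\omega_0$-unit vector $u$ there. Trivialize $L$ locally so that $\frac1{2m}\sum|\tau_j|^{2k}=1$ at this point. Jensen's inequality gives $|\sigma|,|\zeta|\leq1$. By \eqref{kashin},
\begin{equation}\label{overlap}
|\sigma||\zeta|\geq\sum_j|\sigma_j\zeta_j|\geq c .
\end{equation}
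In this trivialization, condition (i) gives $\|x^k\|\leq3|z|\leq3(1+T^{-8}\|y\|)$. Also $\|y\|\leq\|x^k\|^\nu$. Consequently, for large $T$,
\begin{equation}\label{sizes}
\|y\|\leq C,\qquad|T^{-12}\Lambda y|\leq CT^{-8},\qquad c\leq|\sigma|,|\zeta|\leq1,\qquad|z|\leq2|\zeta| .
\end{equation}

A dot denotes the derivative along $u$. Put $\hat\sigma=\sigma/|\sigma|$ and $\hat z=z/|z|$, and write
$$\dot\sigma=\alpha\sigma+|\sigma|\sigma',\qquad\dot z=\beta z+|z|z',\qquad\sigma'\perp\sigma,\quad z'\perp z .$$
Then $|\sigma'|^2+|z'|^2=1$. In unit frames of $L^k$ and $L^b$, we have
\begin{equation}\label{cov}
s=q(\hat\sigma,\hat z),\qquad\nabla_us=q(\sigma',\hat z)+q(\hat\sigma,z'),\qquad\nabla_uy=\frac{\dot y-\nu(\alpha+\beta)y}{(|\sigma||z|)^{\nu}} .
\end{equation}
In particular $\|s\|\leq3$ and $\|\nabla_us\|\leq6$.

The next lemma is the reason for the term $\Lambda y$ in the equations. Without that term, $\|\nabla_uy\|$ would be unbounded on $Z$ near the divisors $x_i=0$.

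\begin{lem}\label{deriv}
We have $\|\nabla_uy\|\leq CT^{12}$.
\end{lem}

\begin{proof}
We first bound $\Lambda\nabla_uy$. Since $a\sigma_j\dot\zeta_j=b\zeta_j\dot\sigma_j$,
$$(b\alpha-a\beta)\,\sigma_j\zeta_j=a\sigma_j(\dot\zeta_j-\beta\zeta_j)-b\zeta_j(\dot\sigma_j-\alpha\sigma_j).$$
Sum the moduli over $j$ and use \eqref{overlap}. This gives $|b\alpha-a\beta|\leq Ck$, that is, $|\beta-\nu(\alpha+\beta)|\leq C$. The last $D$ coordinates of $\dot z-\beta z$ give $|\Lambda(\dot y-\beta y)|\leq2T^{12}$. By \eqref{sizes} and \eqref{cov},
\begin{equation}\label{Ly}
|\Lambda\nabla_uy|\leq CT^{12}.
\end{equation}

Next, let $S=\{i:|s_i|\leq T^{-4}\}$. Write $\hat z=z_1+z_2$ with $z_1\in\C^{2m}\times\{0\}$ and $z_2\in\{0\}\times\C^D$. Then $|z_1|\geq\frac12$ and $\|q(\hat\sigma,z_2)\|\leq CT^{-8}$. By Chebyshev's inequality, at most $CNT^{-8}$ indices satisfy $|q_i(\hat\sigma,z_2)|>T^{-4}$. Every other index in $S$ satisfies $|q_i(\hat\sigma,z_1/|z_1|)|\leq4T^{-4}$. By (iii), $\#S\leq NT^{-7}$.

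By \eqref{ys}, $\|1_{S^c}\nabla_uy\|\leq6T^4$. Now \eqref{RIP} and \eqref{Ly} give
$$\tfrac12\|1_S\nabla_uy\|\leq|\Lambda\nabla_uy|+|\Lambda1_{S^c}\nabla_uy|\leq CT^{12}.\qedhere$$
\end{proof}

\subsection{The metric}

Put $\theta=1/200$ and
$$g_0(r)=\nu^{-2}\big(r^{p_1}+T^{-\theta}r^{p_2}\big),\qquad p_j=\frac{2-2\nu-j\theta}{2\nu}\in(0,2).$$
We shall apply Lemma \ref{metric} to $g(r)=g_0(r+\eta)$, with $\eta>0$ small. We first estimate the quantities in that lemma for $g_0$ itself.

Under the local change of variable $s=y^{1/\nu}$ on $\C^*$, the metric $g_0(|y|^2)|dy|^2$ becomes $h(s)|ds|^2$, where
$$h(s)=|s|^{-\theta}+T^{-\theta}|s|^{-2\theta}.$$
Thus $\av r_ig_0(r_i)=\nu^{-2}\av|s_i|^2h(s_i)\leq9\cdot2\cdot9=162$. We take $\delta=1/400$.

\medskip

\emph{Upper bound for $E$.} By \eqref{ys}, $E(u)=\av h(s_i)|\nabla_us_i|^2$, where the terms with $s_i=0$ count as zero. Let $S=\{i:0<|s_i|\leq T^{-1/4}\}$. When $|s_i|>T^{-1/4}$ we have $h(s_i)\leq2T^{\theta/4}$. So the indices outside $S$ contribute at most $CT^{\theta/4}$.

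By (i) and (ii), $\|1_S\nabla_us\|^2\leq4T^{-1/4}$. Put $\lambda=\theta/(1-\nu)\leq1/100$. For $i\in S$,
$$h(s_i)|\nabla_us_i|^2\leq2|s_i|^{-2\theta}|\nabla_us_i|^2\leq C|\nabla_us_i|^{2(1-\lambda)}|\nabla_uy_i|^{2\lambda}.$$
By H\"older's inequality and Lemma \ref{deriv}, the indices in $S$ contribute at most $CT^{-(1-\lambda)/4+24\lambda}\leq C$. Hence
\begin{equation}\label{Ebound}
E(u)\leq CT^{\theta/4}.
\end{equation}

\emph{Lower bound for $K$.} With $\varrho=(T|s|)^{-\theta}$, we have
$$h\,\partial_s\partial_{\bar s}\log h=\frac{\theta^2\varrho}{4(1+\varrho)}\,|s|^{-2-\theta}.$$
This is $\geq cT^{2+\theta}$ for $0<|s|\leq1/T$. By \eqref{ys}, the $i$-th term of $K(u,v)$ is this function at $s_i$, multiplied by $|\nabla_us_i|^2|\nabla_vs_i|^2$. By \eqref{cov} and (iv), the indices with $\frac1{2T}\leq|s_i|\leq\frac1T$ contribute at least $cT^\theta$ to $K(u,v)$.

\medskip

\emph{Conclusion.} The function $g=g_0(\cdot+\eta)$ is smooth and positive, and $0\leq rg'\leq2g$. The function $\log g(|y|^2)$ is subharmonic, because $\log(|y|^2+\eta)$ is and sums of log-subharmonic functions are log-subharmonic. So $\kappa\geq0$, and every term of $K$ is nonnegative.

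As $\eta\to0$, $g$ tends to $g_0$ uniformly on bounded sets, and smoothly on compact subsets of $(0,\infty)$. Since $Y$ is compact, for small $\eta$ the hypotheses of Lemma \ref{metric} hold, as do \eqref{Ebound} and $K(u,v)\geq cT^\theta$. We obtain a K\"ahler form $\omega$ with
$$B_\omega(u,v)\leq CT^{\theta/4}-cT^\theta,\qquad|u|_\omega^2|v|_\omega^2\leq CT^{\theta/2}.$$
Fix $T$ to be a sufficiently large absolute constant. Then $\omega$ has bisectional curvature $\leq-1$. Therefore $\omega/k\in2\pi c_1(L|_Y)$ has bisectional curvature $\leq-k$.

Finally, a K\"ahler form on a compact submanifold which lies in the restriction of a K\"ahler class extends to a K\"ahler form in that class \cite[Proposition 2.1]{CGZ13}. This provides $\mu$ and proves Theorem \ref{main}.

\section{Proof of Theorem \ref{FS}}\label{pFS}

For (a), apply Proposition \ref{avoid} with $M=n$ and $\ell=n-d$, so that $\gamma=n-4d+2$. Then perturb the equations to make them transverse. The last assertion of the theorem holds because all Fubini--Study metrics on $\PP^n$ are projectively equivalent.

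For (b) and (c), we construct a singular intersection whose projection satisfies curved equations, and we smooth it.

\subsection{Smoothing}

\begin{lem}\label{smooth}
Let $S\subset X$ be a subscheme of dimension $3d$ defined by $n-3d$ sections of positive powers of $L$. Let $x=(x_0,\dots,x_M)$ be sections of $L$ without common zero on $S$. Let $\Sigma\subset S$ be a closed algebraic subset of dimension $<2d$. Assume that, near each point of $S\setminus\Sigma$, the ideal of $S$ contains $F(x)$ for some curved system $F$.

Then there is a complete intersection $Y$ of dimension $d$ which has negative bisectional curvature for a Fubini--Study metric. Its multidegree consists of the degrees defining $S$ and of $2d$ further positive integers, which may be prescribed.
\end{lem}

\begin{proof}
Write $S=\{s=0\}$ and $S_\eps=\{s+\eps s'=0\}$, with $s'$ general. Then $S_\eps$ is smooth for small $\eps\neq0$. Let $\mathcal T\subset\PP(TX)|_S$ be the set of limits of tangent lines to $S_\eps$ as $\eps\to0$. It is algebraic, of dimension $\leq6d-1$. The map $\pi=[x]$ is defined near $S$, and it is finite on $S$ because $L$ is ample.

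\medskip

Step 1. \emph{Let $V\subset S$ be an irreducible subvariety and let $p\in V$ be general. Then every limit at $p$ of tangent spaces to the $S_\eps$ contains $T_pV$.}

This is Thom's condition $a_f$ \cite{Hi77}, and we recall the argument. Let $\mathcal N\subset T^*X\times\C$ be the closure of the family of conormal bundles of the smooth $S_\eps$, $\eps\neq0$. The Liouville form $\vartheta$ vanishes on conormal bundles, so $\vartheta\wedge d\eps=0$ on $\mathcal N$. Take a resolution of $\mathcal N$ in which $\{\eps=0\}$ has simple normal crossings. Near a general point of a component of this divisor, $\eps$ is a power of a coordinate $t$, so $\vartheta\wedge dt=0$. Thus $\vartheta$ restricts to zero on each component. It therefore restricts to zero on the smooth part of every subvariety of the fiber $\mathcal N_0$. Apply this to the components of $\mathcal N_0|_V$ which dominate $V$. We find that the limit covectors at $p$ annihilate $T_pV$, as claimed.

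\medskip

Step 2. Let $\mathcal K$ be a component of the set of lines in $\mathcal T$ which are killed by $d\pi$. Let $V$ be its image in $S$, and let $j=\dim V$. At a general $p\in V$, the cone over $\mathcal T_p$ has dimension $\leq6d-j$. By Step 1, it is stable under translation by $T_pV$. Moreover $T_pV\cap\ker d\pi=0$, since $\pi$ is finite on $V$. So the cone over $\mathcal K_p$ has dimension $\leq6d-2j$, and $\dim\mathcal K\leq6d-j-1$. Hence either $\dim V<2d$ or $\dim\mathcal K<4d$.

Let $H$ be the intersection of $2d$ general hypersurfaces of the prescribed degrees. By this count, $H$ misses $\Sigma$, and $d\pi$ kills no line of the compact set $\mathcal T\cap\PP(TH)$. Also $Y_\eps=S_\eps\cap H$ is a smooth complete intersection for small $\eps\neq0$.

\medskip

Step 3. Let $y$ be a basis of $H^0(X,L)$. For $\lambda>0$, the embedding $[x:\lambda y]$ induces a Fubini--Study metric $\mu_\lambda$. Suppose that no smooth $Y_\eps$ has negative bisectional curvature for any $\mu_\lambda$. By \eqref{gauss}, each $Y_\eps$ then has a pair of $\mu_\lambda$-unit tangent vectors on which $|\mathrm{II}|\leq\sqrt2$.

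Fix $\lambda$ and let $\eps\to0$ along a subsequence. We obtain a morphism from $\mathrm{Spec}\,\C[t_1,t_2]/(t_1^2,t_2^2)$ to $S\cap H$. In the coordinates $(x,\lambda y)$ it has the form
$$[\,p_\lambda+t_1u_\lambda+t_2v_\lambda+t_1t_2w_\lambda\,],$$
where $p_\lambda,u_\lambda,v_\lambda$ are unit vectors, $u_\lambda,v_\lambda\perp p_\lambda$ and $|w_\lambda|\leq\sqrt2$. Its two tangent directions belong to $\mathcal T\cap\PP(TH)$.

Now let $\lambda\to0$. On $TX|_S$, the metrics $\mu_\lambda$ tend to the pull-back by $\pi$ of the metric of $\PP^M$. By Step 2, the two tangent vectors stay bounded in $TX$. Hence the components of $p_\lambda,u_\lambda,v_\lambda$ along the coordinates $\lambda y$ tend to zero. Along a subsequence, the base points converge to a point of $S\setminus\Sigma$, and the $x$-components of the four vectors converge to $p,u,v,w$. Here $p,u,v$ are unit vectors, $u,v\perp p$ and $|w|\leq\sqrt2$. The curved system attached to the limit point satisfies $F(p+t_1u+t_2v+t_1t_2w)\equiv0$. This is a contradiction.
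\end{proof}

For the rest of this section, put $M=32d$ and $\ell=28d$, so that $\gamma\geq M/2$. Put $k=\lceil M^{2C_0}\rceil$. Then $k^2\leq(2d)^C$.

\subsection{Large degrees}

Here we prove (b), assuming that $k_1,\dots,k_{29d}\geq k^2$. After cutting by $n-M$ general hypersurfaces of the other degrees, we may assume that $n=M$. (A Fubini--Study metric used in Lemma \ref{smooth} on such a submanifold extends to $X$: take for $y$ a basis of the sections of $L$ on $X$.) Choose sections $x_0,\dots,x_M$ of $L$ without common zero.

Proposition \ref{avoid} gives polynomials $F_i$ of degree $k$ and $F_i'$ of degree $k+1$, for $1\leq i\leq29d$, any $\ell$ of which form a curved system. Write $k_i=a_ik+b_i(k+1)$ with integers $a_i,b_i\geq0$. Let $s_i$ be the product of $a_i$ general small perturbations of $F_i$ and $b_i$ general small perturbations of $F_i'$, evaluated at $x$. The common zero set of any $j$ of all these factors has codimension $j$ or is empty.

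Thus $S=\{s_1=\dots=s_{29d}=0\}$ has dimension $3d$. The set $\Sigma\subset S$ where more than $30d$ factors vanish has dimension $<2d$. At a point of $S\setminus\Sigma$, at least $28d$ of the $s_i$ have exactly one vanishing factor. These factors lie in the local ideal of $S$, and they form a curved system by openness. Lemma \ref{smooth} now proves (b).

\subsection{Small degrees}

Let $2\leq e<k^2$. We imitate equations of large degree by equations of degree $e$.

Let $k'$ be the least power of $e$ which is $\geq k$, so that $k'\leq k^3$. By Proposition \ref{avoid} and openness, there is a curved system of $29d$ polynomials of degree $k'$ in $x_0,\dots,x_M$ whose zero set $Z\subset\PP^M$ has dimension $3d$. Each polynomial $F$ of the system is a sum of at most $\binom{M+k'}M$ powers $A^{k'}$ of linear forms $A$.

For two linear forms $A_1,A_2$, the sum $A_1^{k'}+A_2^{k'}$ is a product of $k'$ linear forms. Split these into groups of $e$. For each group, introduce a new variable $y$ and the equation
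$$y^e=\text{the product of the forms in the group}.$$
Repeat the procedure with the new variables, until a single variable $z$ is left. We have used fewer than $k'$ new variables, and $z^{k'}=A_1^{k'}+A_2^{k'}$ modulo the new equations. Adding the terms of $F$ one by one, we reach a linear form $z_F$ such that $z_F^{k'}=F$ modulo the new equations. Finally, impose the equation $z_F^e=0$.

Doing this for every $F$, we obtain $R$ equations of degree $e$ on $\PP^{R+3d}$, where
$$R\leq29d\,k'\binom{M+k'}M\leq(2d)^{Cd}.$$
Their ideal contains the curved system. Each new variable is integral over the earlier ones. So $x_0,\dots,x_M$ have no common zero on the scheme defined by these equations, and this scheme is finite over $Z$. It has dimension $3d$.

Suppose that at least $R+2d$ of the $k_i$ equal $e$. Cut $X$ down to dimension $R+3d$ by general hypersurfaces of the remaining degrees, and map the result finitely onto $\PP^{R+3d}$ by sections of $L$. Lemma \ref{smooth} applies to the preimage of our scheme, with $\Sigma=\emptyset$.

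We can now prove (c). If at least $29d$ of the $k_i$ are $\geq k^2$, use (b). Otherwise some value $e<k^2$ occurs at least $(n-30d)/k^2$ times. This number exceeds $R+2d$ when the constant in (c) is large enough. Theorem \ref{FS} is proved.

\medskip

The same alternative proves Corollary \ref{multi}. In the second case, cut $X$ by general hypersurfaces of the degrees different from $e$. The resulting manifold has dimension $\geq(n-30d)/k^2$, so Theorem \ref{main} applies to it when $n\geq(2d)^C$ with $C$ large.

\section{Proofs of Propositions \ref{random} and \ref{avoid}}\label{proba}

\subsection{Proof of Proposition \ref{random}}

The singular values of a $D\times j$ matrix of independent standard complex Gaussians lie between $\sqrt D-C(\sqrt j+t)$ and $\sqrt D+C(\sqrt j+t)$, with probability $\geq1-2\exp(-t^2)$. (See \cite[Theorem 4.6.1]{Ve18}; the proof is the same over $\C$.) Let $\Lambda$ be such a matrix with $j=N$, divided by $\sqrt{ND}$. The upper bound gives $|\Lambda y|\leq CT^3\|y\|$. Apply the lower bound, with $t=c\sqrt D$, to each set of $NT^{-7}=D/T$ columns. There are at most $\exp(CD\log T/T)$ such sets. So \eqref{RIP} holds with positive probability.

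Now let $q$ have independent standard complex Gaussian coefficients. For fixed unit vectors $\sigma,z$ and a fixed set $S$,
$$\Pr\Big(\sum_{i\in S}|q_i(\sigma,z)|^2>\lambda\Big)\leq2^{\#S}\exp(-\lambda/2).$$
The norm of a bilinear map is at most twice its maximum on a product of $\frac14$-nets of the unit spheres. This product can be chosen with at most $\exp(9D)$ points. Take $\lambda=2N$ for the full set of indices. Take $\lambda=\frac14NT^{-1/4}$ for the sets with $\#S\leq5NT^{-1/2}$, whose number is at most $\exp(CNT^{-1/2}\log T)$. Since $D=NT^{-6}$, condition (i) holds with probability $\geq0.9$.

Let $\chi:\C^3\to[0,1]$ be a fixed $CT^4$-Lipschitz function. Consider
$$\av\chi\big(q_i(\sigma,z),q_i(\xi_1),q_i(\xi_2)\big).$$
Its parameters are $\sigma$, $z$ and the two pairs $(\sigma',z')$. They range over a subset of a ball of radius $2$ in a real space of dimension $p\leq CD$. The expectation of this average is $CT^4$-Lipschitz in the parameters. When (i) holds, so is the average itself. Take a $T^{-13}$-net of the parameter set with at most $\exp(Cp\log T)$ points, and apply Hoeffding's inequality at each point. Outside an event of probability $0.1$, and provided (i) holds, the average is uniformly within
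$$C\sqrt{p\log T/N}+CT^{-9}$$
of its expectation. This error is at most $CT^{-3}\sqrt{\log T}$. We make three choices of $\chi$.

For (ii), let $\chi$ depend on the first variable only. Take it equal to $1$ on the disk of radius $T^{-1/4}$ and supported in the disk of twice that radius. The expectation is $\leq4T^{-1/2}$.

For (iii), use the radius $4T^{-4}$ instead. The expectation is $\leq64T^{-8}$. Only $\sigma$ and $z\in\C^{2m}\times\{0\}$ are involved. So $p\leq8m$, and the error improves to $CT^{-8}\sqrt{\log T}$.

For (iv), take $\chi$ supported in the set described there, and equal to $1$ on
$$\{(w_0,w_1,w_2):0.6\leq T|w_0|\leq0.9,\ |w_1|\geq\tfrac12,\ |w_2|\geq\tfrac12\}.$$
The three variables are standard Gaussians, and the first is independent of the other two. Each of these two has modulus $<\frac12$ with probability $\leq\frac14$. So the expectation is $\geq cT^{-2}$.

In each case the error is small enough when $T$ is large. All four conditions therefore hold with probability $\geq0.6$. \qed

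\subsection{Proof of Proposition \ref{avoid}}

We localize at scale $1/\sqrt k$ as in \cite{Do96}, and replace Donaldson's iteration by the Lov\'asz local lemma. We use it in the following form \cite[Lemma 5.1.1]{AS16}. Consider $Q$ events of probability $\leq p$, each independent of the family formed by all but at most $\Delta\geq1$ of the others. If $3p(\Delta+1)\leq1$, then with probability $\geq2^{-Q}$ none of them occurs.

Note that $1\leq\gamma\leq M-2$. So $M\geq3$ and $k\geq M^{C_0}$ is large.

\medskip

Step 1: localization. Let $\B(r)\subset\C^M$ be the ball of radius $r$. A centered complex Gaussian holomorphic function $f$ on $\B(4)$ with pointwise variance $\leq V$ satisfies
\begin{equation}\label{sup}
\Pr\Big(\sup_{\B(3)}|f|>A\Big)\leq2\cdot16^M\exp(-A^2/2V).
\end{equation}
Indeed, $\exp(|f|^2/2V)$ is subharmonic and has expectation $\leq2$ at each point. On $\B(3)$ it is at most $16^M$ times its mean over $\B(4)$.

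For each of the given degrees $k_j$, take an independent complex white noise $W_j$ on the unit sphere of $\C^{M+1}$, with its invariant probability measure. Put
$$F_j(x)=\binom{M+k_j}M^{1/2}\int\langle x,\xi\rangle^{k_j}\,W_j(d\xi).$$
This is a Gaussian polynomial with covariance $\langle x,x'\rangle^{k_j}$.

Take a maximal $k^{-1/2}$-separated subset of $\PP^M$ for the angular distance. It has $Q\leq(Ck)^M\leq k^{2M}$ points. Represent each by a unit vector $o$. For $\zeta\in\B(4)\subset o^\perp$, put $f_j(\zeta)=F_j(o+\zeta/\sqrt k)$. Its variance is $\leq C$.

Let $\rho=4+\sqrt{20M\log k}$. Write $f_j=f_j^{\rm near}+f_j^{\rm far}$, where the first term is the integral over those $\xi$ for which $[\xi]$ is within distance $\rho/\sqrt k$ of $[o]$. Since $\cos t\leq\exp(-t^2/2)$ on $[0,\pi/2]$, the variance of $f_j^{\rm far}$ is at most $C(k+2)^Mk^{-20M}\leq k^{-15M}$. Let $\mathcal F$ be the event that $\sup_{\B(3)}|f_j^{\rm far}|>1/k$ for some $o$ and $j$. By \eqref{sup},
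\begin{equation}\label{far}
\Pr(\mathcal F)<2^{-k^{2M}}.
\end{equation}
Again by \eqref{sup}, we can choose $A=C\sqrt{M\log k}$ so that, for each $o$, all the $f_j^{\rm near}$ are bounded by $A$ on $\B(3)$ with probability $\geq1-k^{-M}$.

\medskip

Step 2: the bad events. A \emph{configuration} consists of a point $\zeta$ with $|\zeta|\leq2$, a subspace $\Pi\subset o^\perp$ of dimension $1$ or $2$, and unit vectors $u,v\in\Pi$ taken up to phase. Call a function $f$ \emph{$\eps$-flat} at this configuration if
$$|f(\zeta)|\leq\eps,\qquad\big|df(\zeta)|_\Pi\big|\leq\eps,\qquad|d^2f(\zeta)(u,v)|\leq\eps .$$
Let $\mathcal E_o$ be the union of the following two events, where $C_1$ is a large absolute constant.
\begin{enumerate}
\item Some $f_j^{\rm near}$ exceeds $A$ in modulus on $\B(3)$.
\item Some $\ell$ of the $f_j^{\rm near}$ are $C_1A/\sqrt k$-flat at a common configuration.
\end{enumerate}

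Suppose that neither $\mathcal F$ nor any $\mathcal E_o$ occurs. We claim that any $\ell$ of the $F_j$ form a curved system. If not, take a solution $x+t_1u+t_2v+t_1t_2w$ as in the definition, and a point $o$ within distance $k^{-1/2}$ of $[x]$. Pass to the coordinate $\zeta$ and rescale $t_1,t_2$. We get new vectors such that
$$f_j(\zeta+t_1u+t_2v+t_1t_2w)\equiv0,\qquad|\zeta|\leq2,\quad|u|=|v|=1,\quad|w|\leq C/\sqrt k,$$
for these $\ell$ indices. So $f_j(\zeta)=0$, and $df_j(\zeta)$ vanishes on the span of $u$ and $v$. By Cauchy's estimates, $|d^2f_j(u,v)|=|df_j(w)|\leq CA/\sqrt k$. The far parts are $\leq1/k$, so $\mathcal E_o$ occurs if $C_1$ is large enough. This contradiction proves the claim.

\medskip

Step 3: probabilities. The configurations with $\dim\Pi=2$ have a $k^{-1/2}$-net with at most $(Ck)^{3M-2}$ points. To build it, choose successively $\zeta$, the line $[u]$, the line $\Pi\cap u^\perp$ and the line $[v]\subset\Pi$. These choices have complex dimensions $M$, $M-1$, $M-2$ and $1$. For $\dim\Pi=1$, the bound is $(Ck)^{2M-1}$.

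Suppose that event 2 occurs, but neither event 1 nor $\mathcal F$. By Cauchy's estimates, the corresponding $f_j$ are then $CA/\sqrt k$-flat at a point of the net.

The homogeneous components of $f_j$ are independent, and the one of degree $r$ has covariance $\binom{k_j}rk^{-r}\langle\zeta,\zeta'\rangle^r$. Condition on the components of degree $\geq3$, then reveal those of degrees $2$, $1$, $0$ in turn. We see that $f_j$ is $\eps$-flat at a given configuration with probability $\leq C\eps^8$ if $\dim\Pi=2$, and $\leq C\eps^6$ if $\dim\Pi=1$. The $f_j$ are independent, and there are at most $4^M$ sets of indices. Hence
\begin{align*}
\Pr(\mathcal E_o)&\leq2k^{-M}+(Ck)^{3M-2}(CA^2/k)^{4\ell}+(Ck)^{2M-1}(CA^2/k)^{3\ell}\\
&\leq(CM\log k)^{4M}k^{-\gamma}.
\end{align*}
For the last term we used $3\ell-2M+1\geq\gamma$, which holds because $\ell<M$.

The event $\mathcal E_o$ depends only on the noises within distance $\rho/\sqrt k$ of $[o]$. Comparing volumes, we may take $\Delta\leq(C\rho)^{2M}\leq(CM\log k)^M$. So the local lemma applies if
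$$k^\gamma\geq(CM\log k)^{5M}.$$
Put $t=k^{\gamma/M}\geq M^{C_0}$. Since $\log k\leq M\log t$, it suffices that $t\geq(CM^2\log t)^5$. This holds when $C_0$ is large.

Thus no $\mathcal E_o$ occurs with probability $\geq2^{-k^{2M}}$. By \eqref{far}, some outcome also avoids $\mathcal F$, and Step 2 completes the proof. \qed

\begin{thebibliography}{CGZ13}

\bibitem[AG24]{AG24} M. Ancona and D. Gayet, \emph{On the curvatures of random complex submanifolds}, arXiv:2412.02486.

\bibitem[AS16]{AS16} N. Alon and J. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem[Au97]{Au97} D. Auroux, \emph{Asymptotically holomorphic families of symplectic submanifolds}, Geom. Funct. Anal. 7 (1997).

\bibitem[BD18]{BD18} D. Brotbek and L. Darondeau, \emph{Complete intersection varieties with ample cotangent bundles}, Invent. Math. 212 (2018).

\bibitem[CGZ13]{CGZ13} D. Coman, V. Guedj and A. Zeriahi, \emph{Extension of plurisubharmonic functions with growth control}, J. Reine Angew. Math. 676 (2013).

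\bibitem[CR20]{CR20} I. Coskun and E. Riedl, \emph{Effective bounds on ampleness of cotangent bundles}, Bull. London Math. Soc. 52 (2020); arXiv:1810.07666.

\bibitem[CT05]{CT05} E. Cand\`es and T. Tao, \emph{Decoding by linear programming}, IEEE Trans. Inform. Theory 51 (2005).

\bibitem[Do96]{Do96} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996).

\bibitem[DR20]{DR20} L. Darondeau and E. Rousseau, \emph{Quasi-positive orbifold cotangent bundles: pushing further an example by Junjiro Noguchi}, arXiv:2006.13515.

\bibitem[DX26a]{DX26a} Y.-H. Du and S.-Y. Xie, \emph{Ample vector bundles without Griffiths-semipositive metrics}, arXiv:2609.26504.

\bibitem[DX26b]{DX26b} Y.-H. Du and S.-Y. Xie, \emph{A first-jet characterization of Griffiths positivity}, arXiv:2609.26528.

\bibitem[Hi77]{Hi77} H. Hironaka, \emph{Stratification and flatness}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

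\bibitem[Ka77]{Ka77} B. S. Kashin, \emph{Diameters of some finite-dimensional sets and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977).

\bibitem[Mo22]{Mo22} J.-P. Mohsen, \emph{Construction of negatively curved complete intersections}, Duke Math. J. 171 (2022); arXiv:1805.10411.

\bibitem[Op26]{Op26} OpenAI, \emph{Ample rank-two bundles on the quadric surface without Griffiths-positive metrics}, preprint, September 2026.

\bibitem[Sc92]{Sc92} M. Schneider, \emph{Symmetric differential forms as embedding obstructions and vanishing theorems}, J. Algebraic Geom. 1 (1992).

\bibitem[Ve18]{Ve18} R. Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.

\bibitem[Xi18]{Xi18} S.-Y. Xie, \emph{On the ampleness of the cotangent bundles of complete intersections}, Invent. Math. 212 (2018).

\end{thebibliography}

\end{document}
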